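\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hd}{\operatorname{h}}
\newcommand{\tl}{\operatorname{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
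\title[Square superpotential algebras]{A short proof that square superpotential algebras are noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square superpotential algebra is the Jacobian algebra of a doubly periodic square grid in which some squares have a diagonal and every face is an oriented cycle. Beil proved that its center is a 3-dimensional normal toric domain, and that after localizing at the origin the center is Gorenstein and the algebra is a Calabi-Yau noncommutative crepant resolution of it. We give a short proof, which also applies without localizing. It rests on one observation: the arrows at a vertex form a polygon labeled by monomials, and the part of this polygon dividing the label of a nontrivial path is contractible. From this we obtain
\begin{itemize}
\item a monomial basis of the algebra, and projective resolutions of the vertex simples;
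\item the Gorenstein, Calabi-Yau and endomorphism ring properties, by dualizing these resolutions; and
\item Beil's classification of the simple modules.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Square superpotential algebras are quiver algebras coming from brane tilings. They include the conifold algebra and the $Y^{p,q}$ algebras. The purpose of this paper is to give a short proof of the main theorem about them, \cite[Theorem C]{B}, in the following form. The terminology is recalled in sections \ref{definitions} and \ref{nccr}.

\begin{TheoremA}
Let $A$ be a square superpotential algebra with center $Z$. Then $Z$ is a 3-dimensional normal toric Gorenstein domain, and $A$ is a noncommutative crepant resolution of $Z$ and a Calabi-Yau algebra of dimension 3. For each $\n\in\Max Z$, and in particular for the origin, $A_\n=Z_\n\otimes_ZA$ is a noncommutative crepant resolution of $Z_\n$ and a Calabi-Yau algebra of dimension 3.
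\end{TheoremA}

The proof occupies sections \ref{paths}--\ref{nccr}. Its combinatorial content is Lemma \ref{polygon}, which comes down to the fact that the edges at a vertex lying in a convex cone are consecutive. The lemma says that a certain subcomplex of a polygon is nonempty, connected and acyclic. Nonemptiness produces a path with a prescribed monomial label, connectedness shows that this path is unique modulo the relations, and acyclicity gives a projective resolution of each vertex simple. These resolutions are self-dual, and the rest of the theorem follows from that symmetry by textbook commutative algebra.

In section \ref{simples} we also recover the classification of simple modules \cite[Theorem D]{B}. Here $d$ is the number of vertices, $B=k[x_1,x_2,y_1,y_2]$, and the label $\bar c\in B$ of a cycle $c$ and the map $\tau:A\to M_d(B)$ are defined in section \ref{definitions}. A simple module is \textit{large} if its dimension is maximal, and the quiver $Q$ of $A$ is \textit{McKay} if the label of some cycle is a positive power of one variable.

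\begin{TheoremB}
Let $V$ be a simple $A$-module with annihilator $\p$, and set $\n=\p\cap Z$. Then $\dim_ke_iV\leq1$ for every vertex $i$, and at least one of the following holds.
\begin{enumerate}
\item $V$ is a vertex simple, and $A/\p\cong V$.
\item $V$ is supported on a single cycle $c$: up to relations and cyclic permutations, the cycles of positive length acting nontrivially on $V$ are the powers of $c$. If $Q$ is not McKay, then $\bar c=x_\alpha^sy_\beta^t$ with $s,t\geq1$. If $Q$ is McKay, then it can be redrawn so that its arrows have only three labels, and $\bar c$ is then a power of one of these.
\item $V$ is large. In this case $A/\p\cong V^d$; there is a $\q\in\Max B$ such that $V\cong(B/\q)^d$, with $A$ acting through $\tau$; and
$$\pd_AV=\pd_{A_\n}(A_\n/\p_\n)=\pd_{Z_\n}(Z_\n/\n_\n).$$
\end{enumerate}
\end{TheoremB}

The proof of the main theorem in \cite{B} rearranges paths by a case analysis of local configurations. It then constructs a transcendence basis and an explicit regular sequence in $Z$, computes a socle monomial by monomial, treats McKay quivers separately, and checks the exactness of the resolutions term by term. None of these steps is needed here.

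Theorem A can also be deduced from the theory of consistent dimer models \cite{Bro,MR,D,M,Bo}, since the values $1/2$ on horizontal and vertical arrows and $1$ on diagonal arrows form a consistent $R$-charge in the sense of \cite{Bo}. That theory is more general, but it passes through zigzag paths, perfect matchings and the cancellation property, which we do not use. Recently Tomonaga \cite{T} classified the toric noncommutative crepant resolutions of Gorenstein toric rings with class group of rank one, using local cohomology and Koszul complexes. His presentation of these algebras imposes all relations between parallel paths with equal labels, whereas we must show that such relations follow from the superpotential.

Several of our ingredients are known. The labeling of arrows and the map $\tau$ are Beil's. The height function is that of the six-vertex model; Speyer \cite{S} uses it for the dual graphs, and it plays the role of the windows in \cite{T}. For Gale--Robinson quivers, Glick and Weyman \cite[Proposition 3.1]{GW} proved the existence half of Proposition \ref{basis}, also by induction on degree. The complex (\ref{complex}) is due to Berenstein and Douglas \cite{BD}. Proving exactness one monomial at a time is the method of cellular resolutions of Bayer and Sturmfels \cite{BS}; see \cite{CQ,CKP} for its use with dimer algebras. The duality arguments of sections \ref{socle} and \ref{nccr} are of a kind familiar for Calabi-Yau orders; compare \cite{IR,Bra}. Our contribution is Lemma \ref{polygon}, and the observation that it gives the basis and the resolutions at the same time.

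\textbf{Conventions:} The field $k$ is algebraically closed. Modules are left modules unless stated otherwise. The product $qp$ of two paths means $p$ followed by $q$, and a path $p$ runs from $\tl(p)$ to $\hd(p)$. The \textit{vertex simple} $V^i$ is the one-dimensional module at the vertex $i$ on which all arrows act by zero.

\subsection{Square superpotential algebras}\label{definitions}

\begin{Definition}[\cite{B}]
Let $L\subseteq\ZZ^2$ be a subgroup of finite index. Let $\widetilde Q$ be an $L$-periodic quiver in the plane with vertex set $\ZZ^2$, whose edges are the sides of all the unit squares together with at most one diagonal of each. Assume that the boundary of each face is an oriented cycle, called a \textit{unit cycle}. Set $Q=\widetilde Q/L$, and let $W$ be the sum of the clockwise unit cycles of $Q$ minus the sum of the counterclockwise ones. The quotient $A=kQ/\partial W$ by the cyclic derivatives of $W$ is a \textit{square superpotential algebra}.
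\end{Definition}

Explicitly, each arrow $a$ of $\widetilde Q$ lies on two unit cycles $ap$ and $ap'$, and $\partial W$ is generated by the images of the differences $p-p'$. We identify the paths starting at a vertex of $\widetilde Q$ with the paths starting at its image in $Q$. Since every arrow lies on a cycle, there is a path from any vertex to any other. Reversing all arrows shows that $A^{\mathrm{op}}$ is again a square superpotential algebra.

Give an arrow $a$ the \textit{label} $\bar a=x_1$, $x_2$, $y_1$ or $y_2$ if it points east, west, north or south, respectively. Label a diagonal arrow by the product of its two components, so that northeast gives $x_1y_1$. The label $\bar p\in B$ of a path $p$ is the product of the labels of its arrows. Every unit cycle has label
$$\sigma=x_1x_2y_1y_2,$$
so the relations preserve labels. We therefore have an algebra homomorphism
$$\tau:A\to M_d(B),\qquad \tau(p)=\bar p\,E_{\hd(p),\tl(p)},\qquad d=|Q_0|.$$
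We grade $A$ by the total degree of labels. Its graded pieces are finite dimensional, and $A_0=\bigoplus_ike_i$.

\section{Paths and vertex simples}\label{paths}

\subsection{A height function}

Define the \textit{displacement} and \textit{weight} of a Laurent monomial $m=x_1^{a_1}x_2^{a_2}y_1^{b_1}y_2^{b_2}$ by
$$\delta(m)=(a_1-a_2,\ b_1-b_2),\qquad w(m)=a_1+a_2-b_1-b_2.$$
The weights of the arrows around any face add up to $w(\sigma)=0$. As the plane is simply connected, there is a function $f:\ZZ^2\to\ZZ$ such that
$$f(\hd(a))-f(\tl(a))=w(\bar a)\quad\text{for every arrow $a$ of $\widetilde Q$.}$$
For $\ell\in L$, the function $f(\,\cdot+\ell)$ has the same property. So there is a homomorphism $\lambda:L\to\ZZ$ with $f(v+\ell)=f(v)+\lambda(\ell)$ for all $v$.

\begin{Definition}
A monomial $m\in B$ is \textit{admissible} at $v\in\ZZ^2$ if
$$f(v+\delta(m))-f(v)=w(m).$$
\end{Definition}

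This condition depends only on the image of $v$ in $Q$. The label of a path $p$ is admissible at $\tl(p)$. More generally, since $\delta$ and $w$ are homomorphisms, every monomial $m\in B$ satisfies
\begin{equation}\label{cancel}
m\bar p\text{ is admissible at }\tl(p)\iff m\text{ is admissible at }\hd(p).
\end{equation}

\begin{Lemma}\label{axis}
Suppose $m\neq1$ is admissible at $v$ and involves only $x_1,x_2$ or only $y_1,y_2$. Then $m$ is a power of one variable, and this variable labels an arrow with tail $v$.
\end{Lemma}

\begin{proof}
Let $m=x_1^ax_2^b$. The segment from $v$ to $v+\delta(m)$ has $|a-b|$ edges, and $f$ increases by $a+b>0$ along it. An edge contributes $1$ if it points away from $v$, and $-1$ otherwise. Hence $ab=0$ and all of these edges point away from $v$. For $m=y_1^ay_2^b$, use $-f$ in place of $f$.
\end{proof}

\subsection{The polygon at a vertex}

Fix $v\in\ZZ^2$. Two consecutive arrows around $v$ lie on a common unit cycle, so one is outgoing and the other incoming. List the arrows at $v$ in either cyclic order as
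$$g_1,\ h_1,\ g_2,\ h_2,\ \ldots,\ g_r,\ h_r,$$
with $g_s$ outgoing, $h_s$ incoming, and indices modulo $r$. Write the two unit cycles containing $h_s$ as $h_sa_sg_s$ and $h_sb_sg_{s+1}$. The relation given by $h_s$ is then
\begin{equation}\label{relation}
a_sg_s=b_sg_{s+1},
\end{equation}
and both sides have label $\sigma/\bar h_s$.

Let $P$ be a closed disk with the following labeled cells:
\begin{itemize}
\item a vertex for each $g_s$, labeled $\bar g_s$;
\item an edge for each $h_s$, joining $g_s$ to $g_{s+1}$ and labeled $\sigma/\bar h_s$;
\item one 2-cell, labeled $\sigma$.
\end{itemize}
For a monomial $m$, the cells whose labels divide $m$ form a subcomplex $P_m$.

\begin{Lemma}\label{polygon}
If $m\neq1$ is admissible at $v$, then $P_m$ is a point, an arc, or all of $P$.
\end{Lemma}

\begin{proof}
If $\sigma\mid m$, then $P_m=P$. Otherwise, let $C\subset\mathbb R^2$ be the closed convex cone with apex $v$ spanned by the directions of the variables dividing $m$. By Lemma \ref{axis}, $C$ is a half-plane, a quadrant, or a ray along an outgoing arrow. In each case $C$ contains an outgoing arrow, because a quadrant contains two consecutive arrows at $v$. Furthermore,
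$$\bar g_s\mid m\iff\hd(g_s)\in C,\qquad(\sigma/\bar h_s)\mid m\iff\tl(h_s)\in\operatorname{int}C.$$
By symmetry it suffices to check this for the edges joining $v$ to its eastern and northeastern neighbors. The first gives a cell labeled $x_1$ if it is outgoing, and $x_1y_1y_2$ if it is incoming. The second gives a cell labeled $x_1y_1$ in both cases. These are the stated conditions.

Now list, in angular order, the arrows at $v$ that lie in $C$. Only the first and last lie along the boundary of $C$. Thus the cells of $P_m$ are obtained by deleting each of these two terms if it is incoming. What remains is a nonempty list $g_s,h_s,\ldots,h_{t-1},g_t$ without repetitions, which is a point or an arc.
\end{proof}

\begin{Example}
For $A=k[x,y,z]$, with arrows pointing east, north and southwest, $P$ is a triangle with vertices labeled $x_1$, $y_1$, $x_2y_2$. For the conifold, whose grid has no diagonals, the polygon at one of the two vertices is a bigon. Its vertices are labeled $x_1$, $x_2$, and its edges $x_1x_2y_1$, $x_1x_2y_2$. Here $P_{x_1x_2}$ is disconnected, but $x_1x_2$ is not admissible.
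\end{Example}

\subsection{A basis and a projective resolution}

\begin{Proposition}\label{basis}
Every monomial $m$ admissible at $v$ is the label of a path with tail $v$, and this path is unique modulo $\partial W$. Consequently $\tau$ is injective, and $Ae_i$ has a basis indexed by the monomials admissible at $i$.
\end{Proposition}

\begin{proof}
We use induction on the degree of $m$, for all $v$ at once. The case $m=1$ is clear, so let $m\neq1$. The first arrow of a path from $v$ with label $m$ is a vertex of $P_m$. Conversely, let $g_s$ be a vertex of $P_m$. By (\ref{cancel}) and induction applied to $m/\bar g_s$, there are paths with label $m$ beginning with $g_s$, and they all define the same element $p_s\in A$.

Now let $h_s$ be an edge of $P_m$. Again by (\ref{cancel}) and induction, there is a path $q$ such that $qa_sg_s$ has label $m$. Then (\ref{relation}) gives
$$p_s=qa_sg_s=qb_sg_{s+1}=p_{s+1}.$$
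Since $P_m$ is nonempty and connected, the first assertion follows. The rest holds because $\tau$ sends paths with the same tail and distinct labels to linearly independent matrices.
\end{proof}

\begin{Proposition}\label{resolution}
Let $i\in Q_0$ be the image of $v$. Then $V^i$ has the projective resolution
\begin{equation}\label{complex}
0\to Ae_i\xrightarrow{\ \partial_3\ }\bigoplus_sAe_{\tl(h_s)}\xrightarrow{\ \partial_2\ }\bigoplus_sAe_{\hd(g_s)}\xrightarrow{\ \partial_1\ }Ae_i\to V^i\to0,
\end{equation}
where, writing $[q]_s$ for an element $q$ of the $s$-th summand,
$$\partial_3(q)=\sum_s[qh_s]_s,\qquad\partial_2[q]_s=[qa_s]_s-[qb_s]_{s+1},\qquad\partial_1[q]_s=qg_s.$$
\end{Proposition}

\begin{proof}
The summands of the three left-hand terms correspond to the 2-cell, the edges and the vertices of $P$. Let the right-hand $Ae_i$ correspond to an empty cell, labeled $1$. Give a path $q$ in the summand of a cell labeled $\mu$ the multidegree $\bar q\mu$. The maps $\partial_t$ preserve multidegrees.

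By (\ref{cancel}) and Proposition \ref{basis}, the summand of a cell labeled $\mu$ contains exactly one path of multidegree $m$ if $m$ is admissible at $i$ and $\mu\mid m$, and none otherwise. So in an admissible multidegree $m\neq1$, the sequence (\ref{complex}) is the augmented cellular chain complex of $P_m$ over $k$. This is exact by Lemma \ref{polygon}. In multidegree $1$, the sequence is the isomorphism $ke_i\to V^i$.
\end{proof}

\begin{Corollary}\label{ext}
The space $\Ext^t_A(V^i,Ae_j)$ is one-dimensional if $t=3$ and $i=j$, and is zero otherwise.
\end{Corollary}

\begin{proof}
Applying $\Hom_A(-,A)$ to the projective terms of (\ref{complex}) gives
$$0\to e_iA\to\bigoplus_se_{\hd(g_s)}A\to\bigoplus_se_{\tl(h_s)}A\to e_iA,$$
with maps $q\mapsto\sum_s[g_sq]_s$, \ $[q]_s\mapsto[a_sq]_s-[b_{s-1}q]_{s-1}$, and $[q]_s\mapsto h_sq$. The unit cycles containing $g_s$ are $h_sa_sg_s$ and $h_{s-1}b_{s-1}g_s$. So this is the resolution (\ref{complex}) for $A^{\mathrm{op}}$, with the cyclic order reversed. Hence $\Ext_A^t(V^i,A)$ vanishes for $t\neq3$, and is the right vertex simple at $i$ for $t=3$. Now multiply on the right by $e_j$.
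\end{proof}

\section{Normal Gorenstein centers}\label{centers}

We will use three standard facts from commutative algebra.
\begin{enumerate}
\item[(i)] If $M$ is a subgroup of $\ZZ^n$ and $S=M\cap\mathbb N^n$, then $k[S]$ is a finitely generated normal domain of dimension $\operatorname{rank}\ZZ S$ \cite[section 6.1]{BH}.
\item[(ii)] Let $R$ be a finitely generated commutative $\mathbb N$-graded algebra of dimension $n$ with $R_0=k$, and let $N\neq0$ be a finitely generated graded $R$-module. If $R_{>0}$ annihilates no nonzero element of $N$, then it contains a homogeneous nonzerodivisor on $N$. If $z_1,\ldots,z_n\in R_{>0}$ is a homogeneous $N$-regular sequence, then $k[z_1,\ldots,z_n]$ is a polynomial ring over which $N$ is free of finite rank \cite[sections 1.5, 2.1, 2.2]{BH}.
\item[(iii)] If a commutative domain $R$ is finite and projective over a polynomial subring $T$, then $R$ is Cohen-Macaulay with canonical module $\Hom_T(R,T)$. It is Gorenstein if this module is isomorphic to $R$ \cite[Theorem 3.3.7]{BH}.
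\end{enumerate}

\subsection{The center as a semigroup ring}

Let $M$ be the group of Laurent monomials $m$ with $\delta(m)\in L$ and $w(m)=\lambda(\delta(m))$, and set $S=M\cap B$.

\begin{Proposition}\label{center}
We have $\tau(Z)=k[S]\cdot1$, and $Z\cong Ze_i=e_iAe_i$ for each $i$. The ring $Z$ is a 3-dimensional normal toric domain. Each $e_jAe_i$ is isomorphic to a nonzero ideal of $Z$, so $A$ is a finitely generated torsion-free $Z$-module.
\end{Proposition}

\begin{proof}
A path in $Q$ is a cycle if and only if its label has displacement in $L$. By Proposition \ref{basis}, the set of labels of cycles at $i$ is therefore $S$, for every $i$. Thus $\tau(e_iAe_i)=k[S]E_{ii}$, and $k[S]\cdot1\subseteq\tau(Z)$ since $\tau$ is injective. Conversely, let $z\in Z$. Then $\tau(z)$ is diagonal because $z$ commutes with the $e_i$. Its diagonal entries agree because $z$ commutes with a path from $i$ to $j$, for all $i,j$.

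Extend $\lambda$ linearly to $\mathbb Q^2$. The homomorphism $w-\lambda\delta$ from Laurent monomials to $\mathbb Q$ is nonzero, as it sends $x_1x_2$ to $2$, and $M$ has finite index in its kernel. So $M$ has rank 3. Moreover $S$ generates $M$, since $\sigma\in S$ and a high power of $\sigma$ multiplies any element of $M$ into $S$. Now apply (i).

Finally, multiplication by a path from $j$ to $i$ embeds $e_jAe_i\neq0$ in $e_iAe_i\cong Z$, because $\tau$ is injective and $B$ is a domain.
\end{proof}

From now on we identify $Z$ with $k[S]\subset B$. The \textit{origin} of $\Max Z$ is $\m=Z_{>0}$. Since $A$ is finite over $Z$, each simple $A$-module is annihilated by a maximal ideal of $Z$ and is finite dimensional. The algebra $A/\m A$ is finite dimensional and graded, so its simple modules are the vertex simples.

\subsection{Regular sequence and socle}\label{socle}

\begin{Proposition}\label{duality}
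There is a polynomial subring $T=k[z_1,z_2,z_3]$ of $Z$ over which $A$ is free of finite rank. For each $i$, there is an isomorphism of right $A$-modules
$$\Hom_T(Ae_i,T)\cong e_iA.$$
\end{Proposition}

\begin{proof}
Suppose $z_1,\ldots,z_t\in\m$ is a homogeneous $A$-regular sequence with $0\leq t\leq3$, and set $N_t=A/(z_1,\ldots,z_t)A$. The $z$'s are central and annihilate each $V^j$. Using Corollary \ref{ext} and the long exact sequence of $0\to N_{t-1}\xrightarrow{z_t}N_{t-1}\to N_t\to0$, induction on $t$ gives
\begin{equation}\label{shift}
\Ext^s_A(V^j,N_te_i)\cong\Ext_A^{s+t}(V^j,Ae_i)\qquad\text{for }0\leq s\leq3-t.
\end{equation}
If $t<3$, then $N_t$ contains no vertex simple by (\ref{shift}). It therefore contains no nonzero $A/\m A$-submodule, and by (ii) the sequence can be extended. So we may take $t=3$, and (ii) gives the first assertion.

The algebra $N_3$ is finite dimensional and graded, and by (\ref{shift}) the socle of $N_3e_i$ is $V^i$. Set $D=\Hom_T(Ae_i,T)$. Then the top of the right module
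$$D/(z_1,z_2,z_3)D\cong\Hom_k(N_3e_i,k)$$
is the vertex simple at $i$. By the graded Nakayama lemma, there is a surjection $e_iA\to D$. Both modules are projective over $T$, of rank $d\cdot\operatorname{rank}_TZ$ by Proposition \ref{center}. So the surjection is an isomorphism.
\end{proof}

\begin{Theorem}\label{Gorenstein}
The ring $Z$ is Gorenstein, $A$ is a maximal Cohen-Macaulay $Z$-module, and $\Hom_Z(Ae_i,Z)\cong e_iA$ as right $A$-modules.
\end{Theorem}

\begin{proof}
Both $A$ and its direct summand $e_iAe_i\cong Z$ are finite and projective over $T$, so they are maximal Cohen-Macaulay over $Z$. Multiplying the isomorphism of Proposition \ref{duality} on the right by $e_i$ gives $\Hom_T(Z,T)\cong Z$. Hence $Z$ is Gorenstein by (iii), and
$$\Hom_Z(Ae_i,Z)\cong\Hom_Z(Ae_i,\Hom_T(Z,T))\cong\Hom_T(Ae_i,T)\cong e_iA.$$
\end{proof}

\section{Noncommutative crepant resolutions}\label{nccr}

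We use the same definitions as \cite{B}. Let $R$ be a normal Gorenstein domain of dimension $n$, affine or local, and let $\Lambda$ be a module-finite $R$-algebra. Then $\Lambda$ is \textit{homologically homogeneous} if all of its simple modules have projective dimension $n$. It is a \textit{noncommutative crepant resolution} of $R$ if it is also the endomorphism ring of a reflexive $R$-module \cite{V}. It is \textit{Calabi-Yau of dimension $n$} if it has global dimension $n$, is maximal Cohen-Macaulay over $R$, and is isomorphic to $\Hom_R(\Lambda,R)$ as a bimodule \cite{Bra}.

\subsection{Homological homogeneity}

\begin{Proposition}\label{homogeneous}
The algebra $A$ has global dimension 3, and every simple $A$-module has projective dimension 3.
\end{Proposition}

\begin{proof}
Let $F_\bullet$ be the minimal graded projective resolution of $A$ as a bimodule. It splits as a complex of right modules, so $F_\bullet\otimes_AV$ is a projective resolution of $V$ for every $A$-module $V$. For $V=A/A_{>0}=\bigoplus_iV^i$ this resolution is minimal, and so has length at most 3 by Proposition \ref{resolution}. Hence $F_t=0$ for $t>3$, and $\operatorname{gl.dim}A\leq3$.

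If $V$ is simple, then it is a nonzero $T$-module of finite length, so $\pd_TV=3$. Since projective $A$-modules are projective over $T$, we get $\pd_AV\geq3$.
\end{proof}

\subsection{Endomorphism rings}

For $a\in A$, let $\tr(a)\in Z$ be the trace of the matrix $\tau(a)$.

\begin{Proposition}\label{endomorphism}
The map $\theta:A\to\Hom_Z(A,Z)$ defined by $\theta(a)(b)=\tr(ab)$ is an isomorphism of $A$-bimodules. For each $i$, the $Z$-module $Ae_i$ is reflexive and $A\cong\End_Z(Ae_i)$.
\end{Proposition}

\begin{proof}
Since $\tr(ab)=\tr(ba)$, the map $\theta$ is a bimodule homomorphism. It is the direct sum of its restrictions $\theta_i:e_iA\to\Hom_Z(Ae_i,Z)$. By Theorem \ref{Gorenstein} we may view $\theta_i$ as an endomorphism of the right module $e_iA$, that is, as multiplication by an element of $e_iAe_i\cong Z$. This element is a unit, because $\theta_i$ restricts to the evident bijection $e_iAe_i\to\Hom_Z(e_iAe_i,Z)$. So $\theta$ is an isomorphism. In particular $A$ is the dual of a finitely generated $Z$-module, so $A$ and its direct summand $Ae_i$ are reflexive.

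Let $K=\operatorname{Frac}Z$. By Proposition \ref{center}, each $K\otimes_Ze_jAe_l$ is one-dimensional, and a path from $l$ to $j$ maps $K\otimes_Ze_lAe_i$ isomorphically onto $K\otimes_Ze_jAe_i$. Therefore
$$A\subseteq\End_Z(Ae_i)\subseteq\End_K(K\otimes_ZAe_i)=K\otimes_ZA,$$
and $\tr$ extends to the usual trace on this matrix algebra. Elements of $\End_Z(Ae_i)$ are integral over the normal domain $Z$, so their traces lie in $Z$. Thus for $\phi\in\End_Z(Ae_i)$, the map $b\mapsto\tr(\phi b)$ belongs to $\Hom_Z(A,Z)$, and equals $\theta(a)$ for some $a\in A$. The trace form of a matrix algebra is nondegenerate, so $\phi=a$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem A]
The assertions about $Z$ and $A$ are Proposition \ref{center}, Theorem \ref{Gorenstein}, and Propositions \ref{homogeneous} and \ref{endomorphism}.

Let $\n\in\Max Z$. Normality, the Gorenstein and Cohen-Macaulay properties, reflexivity, the bound $\operatorname{gl.dim}\leq3$, and the isomorphisms of Proposition \ref{endomorphism} all pass to the localization at $\n$. A simple $A_\n$-module $V$ is a simple $A$-module annihilated by $\n$. The functors $\Ext^t_A(V,-)$ commute with localization and are annihilated by $\n$, so
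\begin{equation}\label{local}
\pd_{A_\n}V=\pd_AV=3.
\end{equation}
This completes the proof.
\end{proof}

\section{Classification of simple modules}\label{simples}

For $z\in S$, the element $ze_i$ is the cycle at $i$ with label $z$. If the label of an arrow $a$ divides $z$, then by (\ref{cancel}) and Proposition \ref{basis} there is a path $q$ with
\begin{equation}\label{rotate}
ze_{\tl(a)}=qa,\qquad ze_{\hd(a)}=aq.
\end{equation}

\begin{proof}[Proof of Theorem B]
Each $e_jV$ is zero or simple over $e_jAe_j\cong Z$, so it has dimension at most 1. Fix $i$ with $e_iV\neq0$. Let $F=S\setminus\n$ be the monoid of central monomials that act invertibly on $V$, and let $G\subseteq M$ be the group it generates. If $z\in S$ divides an element of $F$ in $B$, then the quotient lies in $S$, and so $z\in F$. In particular $F=G\cap S$. We distinguish three cases by the rank of $G$.

\textit{Rank 0.} Here $\n=\m$, so $V$ is a vertex simple and (1) holds.

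\textit{Rank 1.} Here $F$ consists of the powers of one monomial $z\neq1$; set $c=ze_i$. The cycles acting nontrivially are the powers of the $ze_j$ with $e_jV\neq0$. For such a $j$, simplicity gives a cycle through $i$ and $j$ that acts nontrivially. The labels of its arrows are squarefree and divide a power of $z$, so they divide $z$. By (\ref{rotate}), $ze_j$ is obtained from $c$ by relations and cyclic permutations.

If $Q$ is not McKay, then $z$ is divisible by some $\mu=x_\alpha y_\beta$, by Lemma \ref{axis}. Every vertex is the tail of an arrow whose label divides $\mu$, since every quadrant contains an outgoing arrow. Following such arrows until a vertex of $Q$ repeats, we find a cycle of positive length whose label divides a power of $\mu$. This label lies in $F$, so it is a power of $z$. Hence $z=x_\alpha^sy_\beta^t$.

If $Q$ is McKay, then by symmetry we may suppose $x_1^t\in S$ for some $t\geq1$. By Lemma \ref{axis}, all horizontal arrows point east. Each square then has a diagonal, and the vertical arrows in any one row point the same way. Shear each row whose vertical arrows point south, moving its top one unit east relative to its bottom. In the new periodic drawing, the arrows leaving each vertex are labeled $x_1$, $y_1$ and $x_2y_2$. Working in this drawing, apply the previous paragraph with $\mu$ the label of an arrow of $c$. It shows that $\bar c$ is a power of $\mu$. Thus (2) holds.

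\textit{Rank at least 2.} The kernel of $\delta$ on $M$ is generated by $\sigma$. If $\sigma\in F$, then $F=S$; otherwise $\delta$ is injective on $G$. Either way, there are $z,z'\in F$ with linearly independent displacements. Let $j$ be any vertex. Cycles representing $ze_i$ and $z'e_j$ have linearly independent homology classes on the torus $\mathbb R^2/L$, so they meet at a vertex. Splicing them gives a cycle through $j$ that represents $zz'e_i$, and so acts nontrivially. Hence $e_jV\neq0$ for all $j$, and $\dim V=d$. This case occurs whenever $\sigma\notin\n$, so the large modules are the simple modules of dimension $d$.

It remains to prove the assertions in (3) for an arbitrary large module $V$. Choose paths $c_j$ from $i$ to $j$ and $c'_j$ from $j$ to $i$ that act nontrivially. The label $u_j$ of $c'_jc_j$ lies in $F$, so it is a unit of $Z_\n$. The elements $u_l^{-1}c_jc'_l$ form a system of matrix units whose diagonal members are the $e_j$. Hence
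\begin{equation}\label{matrix}
A_\n\cong M_d(Z_\n).
\end{equation}
It follows that $\p=\n A$ and $A/\p\cong M_d(k)\cong V^d$. The equalities of projective dimensions follow from (\ref{local}) and Morita equivalence. Finally, the monomials outside $S$ span a $Z$-module complement to $Z$ in $B$, so $\n B$ lies in some $\q\in\Max B$. Then $(B/\q)^d$ is a $d$-dimensional module over $A/\n A\cong M_d(k)$, and is therefore isomorphic to $V$.
\end{proof}

The \textit{Azumaya locus} of $A$ is the set of $\n\in\Max Z$ with $A/\n A\cong M_d(k)$. We end with a standard consequence of Theorem A, which is proved for the $Y^{p,q}$ algebras in \cite[Theorem E]{B}.

\begin{Corollary}
The Azumaya locus of a square superpotential algebra is the smooth locus of its center.
\end{Corollary}

\begin{proof}
If $Z_\n$ is regular, then the maximal Cohen-Macaulay module $A_\n e_i$ is free of rank $d$, so $A_\n\cong M_d(Z_\n)$ by Proposition \ref{endomorphism}. Conversely, a point $\n$ of the Azumaya locus annihilates a large module. Then $Z_\n$ has finite global dimension by (\ref{matrix}), and so is regular.
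\end{proof}

\end{document}
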